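\documentclass[12pt]{article}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{opr}{Definition}
\newtheorem{pr}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{co}{Corollary}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newcommand{\Z}{{\bf Z}}
\begin{document}

\begin{center}
{\Large\bf Tensor completion of CSA--groups\\ by counting fixed points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

This note gives a short proof of the theorem of A.~Myasnikov and
V.~Remeslennikov on tensor completions of CSA--groups
\cite[Theorem 8]{mr}. No statement of \cite{mr} is used. From outside we
need only two basic facts about trees, which are stated in section 3.

Groups with exponents in a ring were axiomatized by R.~Lyndon \cite{lyn}.
We work with the variant adopted in \cite{mr}. Throughout, $A$ is an
associative ring with identity which contains $\Z$, and $A^+$ is its
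additive group. An {\it involution} is an element of order 2.

\begin{opr}
An $A$--group is a group $G$ with an operation $(g,\alpha)\mapsto g^\alpha$
from $G\times A$ to $G$ such that
\begin{enumerate}
\item $g^1=g$, \ $g^0=1$, \ $1^\alpha=1$;
\item $g^{\alpha+\beta}=g^\alpha g^\beta$, \ $g^{\alpha\beta}=(g^\alpha)^\beta$;
\item $(hgh^{-1})^\alpha=hg^\alpha h^{-1}$;
\item $(gh)^\alpha=g^\alpha h^\alpha$ whenever $gh=hg$.
\end{enumerate}
\end{opr}

G.~Baumslag \cite{bau} built free ${\bf Q}$--groups from iterated amalgams,
and Myasnikov and Remeslennikov carried his method over to CSA--groups and
general rings. One amalgamates each centralizer with the $A$--module it has
to become, and repeats this $\omega$ times. The universal property of the
result is formal. The difficulty is to show that the step can be repeated,
that is, to control the centralizers of the new group.

In \cite{mr} this is done one centralizer at a time, using the commutation
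and conjugacy theorems for amalgams, the Kurosh theorem and transfinite
induction. Recent accounts \cite{cdk,ff} keep the same scheme. There are also
proofs by actions on trees that certain amalgams are CSA. Gildenhuys,
Kharlampovich and Myasnikov \cite{gkm} pass to an HNN--extension and treat
three types of maximal abelian subgroups. Champetier and Guirardel
\cite[Proposition A.4]{cg} give a criterion for torsion--free graphs of groups
in terms of cylinders. Al-Raisi and Shahryari \cite{as} treat amalgams over a
subgroup which is malnormal in both factors. The last two papers are the
closest to this one. In particular, the principle that small fixed sets force
cyclic stabilizers of lines is not new.

Our simplification is to carry through the construction an action on a set
in which {\it every nontrivial element has exactly one fixed point}, and all
stabilizers are abelian. Having such an action is equivalent to being CSA;
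this is a form of the classical link between malnormal subgroups and
Frobenius actions \cite[Proposition 1]{hw}. We extend all centralizers at
once, including those which need no extension. The resulting tree has the
shape of the tree of cylinders of Guirardel and Levitt \cite{gl}. The old
action appears as the set of edges at a vertex, and the new one is read off
from the vertices and lines of the tree. No normal forms, no case analysis of
abelian subgroups and no transfinite induction are needed, and odd torsion
requires no extra work.

One hypothesis of the theorem has to be made explicit. The proof in \cite{mr}
relies on the assertion \cite[Proposition 13(2)]{mr} that the completions of
the maximal abelian subgroups have no involutions. This is true for ordinary
groups, but it can fail for partial $A$--groups. We assume it, and we show
that the conclusion of \cite[Theorem 8]{mr} is false whenever it fails. So
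our proof covers every case in which that theorem is true.

Section 1 contains definitions, and section 2 the fixed point criterion.
The main step is in section 3, and the theorem is deduced in section 4.
Section 5, which is not needed for the proof, deals with involutions. There
we also show that the embedding of a non-abelian group in its completion
\cite[Corollary 4]{mr} survives without any assumption on them.

\section{Partial A--groups and their completions}

\begin{opr}
A partial $A$--group is a group in which the usual integer powers, and
possibly some other powers $g^\alpha$, are defined. Each equality in 1)--4)
must hold when all its terms are defined, and the two sides of 3) must be
defined simultaneously. A homomorphism $f$ is a partial $A$--homomorphism if
$f(g^\alpha)=f(g)^\alpha$ whenever $g^\alpha$ is defined.
\end{opr}

Examples are {\it ordinary groups}, whose nontrivial elements have only
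integer powers, and $A_0$--groups for subrings $A_0$ of $A$. (In \cite{mr}
both sides of every axiom are required to be defined simultaneously. Applied
literally to $g^0=g^\alpha g^{-\alpha}$, this would exclude these examples,
which are expressly intended there.)

\begin{opr}
The tensor completion of a partial $A$--group $G$ is an $A$--group $G^A$ with
a partial $A$--homomorphism $\lambda:G\to G^A$ such that $\lambda(G)$
generates $G^A$ as an $A$--group, and every partial $A$--homomorphism from $G$
to an $A$--group is the composite of $\lambda$ with a unique
$A$--homomorphism. We call $G$ faithful if $\lambda$ is injective.
\end{opr}

The completion exists because $A$--groups form a quasivariety, and it is
unique by its universal property.

By 3), a power $g^\alpha$ commutes with everything that commutes with $g$.
Hence a maximal abelian subgroup contains all defined powers of its elements.
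In an $A$--group it is therefore a right $A$--module, by 1), 2) and 4). So the
image of an abelian partial $A$--group $M$ in an $A$--group always lies in a
module, and $M^A$ is the module
$$
M^A=(M\otimes_{\Z}A)\,/\,\langle\, m^\alpha\otimes1-m\otimes\alpha \mid
m^\alpha \mbox{ is defined}\,\rangle_A .
$$
In particular, $M^A=M$ if $M$ is a module, and $M^A=M\otimes_{\Z}A$ if $M$ is
ordinary.

\begin{pr}\label{abelian}
Let $M$ be an ordinary abelian group.
\begin{enumerate}
\item If $M$ and $A^+$ have no involutions, then $M^A$ has none.
\item If $M$ and $A^+$ are torsion--free, then $M$ is faithful and $M^A$ is
torsion--free.
\end{enumerate}
\end{pr}

$\Box$ Each conclusion says that certain homomorphisms are injective. Tensor
products commute with direct sums and direct limits, and these preserve
injectivity. So we may assume that $M$ is cyclic. Then either $M=\Z$ and
$M^A=A^+$, or, in 1) only, $M=\Z/n\Z$ and $M^A=A/nA$ with $n$ odd.
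\hfill $\Box$

\section{CSA--groups as permutation groups}

\begin{opr}
A subgroup $M$ of $G$ is malnormal if $M\cap hMh^{-1}\neq1$ implies $h\in M$.
A CSA--group is a group in which every maximal abelian subgroup is malnormal.
\end{opr}

\begin{pr}\label{criterion}
Let $G$ be a nontrivial group.
\begin{enumerate}
\item Let $G$ be a CSA--group, and let $M_i$, $i\in I$, represent the
conjugacy classes of its maximal abelian subgroups. Then every nontrivial
element has exactly one fixed point in the $G$--set $\bigsqcup_i G/M_i$.
\item Conversely, let $G$ act on a set with abelian stabilizers, so that every
nontrivial element has exactly one fixed point. Then $G$ is a CSA--group, and
its maximal abelian subgroups are the nontrivial stabilizers.
\end{enumerate}
\end{pr}

$\Box$ 1) Let $M$ be a maximal abelian subgroup containing $g\neq1$. If $h$
commutes with $g$, then $g\in M\cap hMh^{-1}$, so $h\in M$. Thus $M=C_G(g)$ is
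the only maximal abelian subgroup containing $g$. Each $M_i$ is its own
normalizer, so $uM_i\mapsto uM_iu^{-1}$ is a bijection from
$\bigsqcup_i G/M_i$ onto the set of maximal abelian subgroups. Finally, $g$
fixes $uM_i$ iff $g\in uM_iu^{-1}$.

2) If $1\neq g\in G_x\cap hG_xh^{-1}$, then $g$ fixes $x$ and $hx$, so
$h\in G_x$. Thus $G_x$ is malnormal. Being abelian, it is the centralizer of
each of its nontrivial elements. Every nontrivial element lies in some $G_x$,
so the nontrivial $G_x$ are exactly the maximal abelian subgroups.
\hfill $\Box$

\begin{pr}\label{noinv}
A non-abelian CSA--group has no involutions.
\end{pr}

$\Box$ Use the action from proposition \ref{criterion}(1). Let $t$ be an
involution with fixed point $x$, and let $h\in G$. Then $s=hth^{-1}$ has fixed
point $hx$. If $s\neq t$, both $s$ and $t$ invert $ts\neq1$ by conjugation, so
both fix its unique fixed point. Hence $hx=x$ whether or not $s=t$, and
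$G=G_x$ is abelian. \hfill $\Box$

\section{The CSA--property of a tree extension of centralizers}

Let $G$ be a group with subgroups $M_i$, $i\in I$, and let each $M_i$ be
embedded in a group $B_i$. We allow $B_i=M_i$. The {\it tree extension}
$G^\ast$ is the free product of $G$ and all the $B_i$, with the two copies of
each $M_i$ identified. A {\it line} in a tree is a subtree which is a path
infinite in both directions. We use the following facts from Chapter I of
\cite{serre}.

\begin{itemize}
\item[(T1)] (\S4.4, Theorem 9.) The groups $G$ and $B_i$ embed in $G^\ast$.
The graph $T$ whose vertices are the cosets $uG$ and $uB_i$, and whose edges
are the cosets $uM_i$, joining $uG$ to $uB_i$, is a tree. Here $u\in G^\ast$,
and cosets with different indices $i$ count as different.
\item[(T2)] (\S6.4, Proposition 24.) An automorphism of a tree which fixes no
vertex and inverts no edge preserves exactly one line, and acts on it as a
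nontrivial translation.
\end{itemize}

Call the vertices $uG$ {\it black} and the vertices $uB_i$ {\it white}. The
group $G^\ast$ acts on $T$ by left multiplication. It preserves the colours,
so it inverts no edge. An element is {\it elliptic} if it fixes a vertex.

From now on $G\neq1$ is a CSA--group, the $M_i$ represent {\it all} conjugacy
classes of its maximal abelian subgroups, and the $B_i$ are abelian.

\begin{lemma}\label{white}
Every nontrivial elliptic element of $G^\ast$ fixes exactly one white vertex.
\end{lemma}

$\Box$ The edges at the black vertex $G$ form the $G$--set
$\bigsqcup_i G/M_i$, and $G^\ast$ is transitive on black vertices. By
proposition \ref{criterion}(1), a nontrivial element which fixes a black
vertex therefore fixes exactly one of its neighbours. So a nontrivial elliptic
element fixes a white vertex. If it fixed two, it would fix the path between
them, and with it a black vertex and two of its neighbours. \hfill $\Box$

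\begin{theorem}\label{step}
If the $B_i$ have no involutions, then $G^\ast$ is a CSA--group without
involutions. Its maximal abelian subgroups are the conjugates of the $B_i$ and
certain infinite cyclic groups with no nontrivial elliptic elements.
\end{theorem}

$\Box$ An element of finite order is elliptic by (T2), so by lemma
\ref{white} it lies in a conjugate of some $B_i$. Hence $G^\ast$ has no
involutions.

The stabilizer of a line acts faithfully on that line, by lemma \ref{white}.
Having no involutions, it contains no reflections, so it acts by translations.
It is thus trivial or infinite cyclic. Its nontrivial elements have unbounded
orbits, so they are not elliptic.

Now let $G^\ast$ act on the set
$$
X=\{\mbox{white vertices of }T\}\ \sqcup\ \{\mbox{lines of }T\}.
$$
All stabilizers are abelian. A nontrivial elliptic element fixes one white
vertex and preserves no line. A non-elliptic element fixes no vertex and, by
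(T2), preserves one line. Apply proposition \ref{criterion}(2). \hfill $\Box$

\section{The completion of a CSA--group}

Let $G\neq1$ be a partial $A$--group which is a CSA--group with faithful
maximal abelian subgroups. Form $G^\ast$ with $B_i=M_i^A$. In \cite{mr} the
subgroups $M_i$ which are already modules are left out. For them $B_i=M_i$, so
the group $G^\ast$ is the same.

We define powers in $G^\ast$ as follows. Put $1^\alpha=1$. If $g\neq1$ is
elliptic and $uB_i$ is its white fixed vertex, write $g=ubu^{-1}$ with
$b\in B_i$ and put
$$
g^\alpha=ub^\alpha u^{-1}\qquad(\alpha\in A).
$$
This is well defined: by lemma \ref{white}, $g$ determines $i$ and the coset
$uB_i$, and $B_i$ is abelian. Non-elliptic elements receive only their integer
powers.

\begin{opr}
Put $G^{(0)}=G$ and $G^{(n+1)}=(G^{(n)})^\ast$. The union of the chain
$G^{(0)}\leq G^{(1)}\leq\cdots$ is the complete tensor extension of
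centralizers of $G$ by $A$.
\end{opr}

\begin{theorem}\label{main}
Let $A^+$ have no involutions, and let the partial $A$--group $G\neq1$ be a
CSA--group. Suppose that every maximal abelian subgroup $M$ of $G$ is faithful
and that $M^A$ has no involutions. Then:
\begin{enumerate}
\item the complete tensor extension of centralizers of $G$ by $A$ is defined
and is the tensor completion $G^A$; in particular, $G$ is faithful;
\item $G^A$ is a CSA--group, and each of its maximal abelian subgroups is
isomorphic to $A^+$ or to one of the groups $M^A$.
\end{enumerate}
\end{theorem}

We first prove two lemmas under these hypotheses.

\begin{lemma}\label{powers}
$G^\ast$ is a partial $A$--group which again satisfies the hypotheses of the
theorem. The inclusion $G\to G^\ast$ is a partial $A$--homomorphism, and all
$A$--powers of elements of $G$ are defined in $G^\ast$.
\end{lemma}

$\Box$ By theorem \ref{step}, $G^\ast$ is a CSA--group, and each maximal
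abelian subgroup is either a module isomorphic to some $B_i$ or an ordinary
infinite cyclic group. Its completion is $B_i$ or $A^+$ respectively. In both
cases it embeds in the completion, which has no involutions. An instance of
axiom 1), 2) or 4) takes place inside one maximal abelian subgroup, so it
holds. Axiom 3) holds by the definition of the powers.

An element $g\in G$ has the form $umu^{-1}$ with $u\in G$ and $m\in M_i$, so
all its powers are defined in $G^\ast$. If $g^\alpha$ was already defined in
$G$, then by 3) it was equal to $um^\alpha u^{-1}$, which is also its new
value. \hfill $\Box$

\begin{lemma}\label{universal}
$G^\ast$ is generated by the $A$--powers of elements of $G$. Every partial
$A$--homomorphism $f$ from $G$ to an $A$--group $H$ extends uniquely to a
partial $A$--homomorphism $G^\ast\to H$.
\end{lemma}

$\Box$ Each $B_i=M_i^A$ is generated by the powers of elements of $M_i$. This
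gives the first claim and the uniqueness. The restriction of $f$ to $M_i$
extends to an $A$--homomorphism $B_i\to H$. Together with $f$, these maps
define a homomorphism $G^\ast\to H$. It preserves powers on each $B_i$, and
hence on its conjugates by 3). All other defined powers are integer powers.
\hfill $\Box$

\medskip
{\it Proof of the theorem.} By lemma \ref{powers} the whole chain is defined,
and every element of its union $U$ has all $A$--powers. An instance of an axiom
involves finitely many elements, so it holds in some $G^{(n)}$. Thus $U$ is an
$A$--group. By lemma \ref{universal} and induction on $n$, the subgroup $G$
generates $U$ as an $A$--group, and each partial $A$--homomorphism from $G$ to
an $A$--group extends uniquely to $U$. Hence $U=G^A$.

For 2), let $1\neq g\in G^{(n)}$ have centralizer $C$ in $G^{(n)}$. By theorem
\ref{step}, its centralizer $N$ in $G^{(n+1)}$ is a copy of $C^A$. Since
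$N^A=N$, the same subgroup $N$ is the centralizer of $g$ in all later terms,
and it is malnormal in each of them. So $N=C_U(g)$ is abelian and malnormal in
$U$, and $U$ is a CSA--group. Finally, the first paragraph of the proof of
lemma \ref{powers} shows, by induction on $n$, that $C^A$ is isomorphic to
$A^+$ or to one of the groups $M^A$. \hfill $\Box$

\medskip
For ordinary groups the condition on $M^A$ is automatic.

\begin{co}
Let $A^+$ have no involutions, and let $G$ be an ordinary non-abelian
CSA--group with faithful maximal abelian subgroups. Then $G^A$ is the complete
tensor extension of centralizers of $G$ by $A$, and it is a CSA--group.
\end{co}

$\Box$ By propositions \ref{noinv} and \ref{abelian}(1), theorem \ref{main}
applies. \hfill $\Box$

\begin{co}[{\cite[Theorem 9]{mr}}]
Let $G$ be an ordinary torsion--free CSA--group, and let $A^+$ be
torsion--free. Then $G$ embeds in $G^A$, and $G^A$ is a torsion--free
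CSA--group.
\end{co}

$\Box$ We may assume $G\neq1$. By proposition \ref{abelian}(2), theorem
\ref{main} applies, and all maximal abelian subgroups of $G^A$ are
torsion--free. \hfill $\Box$

\section{Involutions}

Under the remaining hypotheses of \cite[Theorem 8]{mr}, our condition on the
modules $M^A$ is necessary as well as sufficient.

\begin{theorem}\label{necessary}
Let the partial $A$--group $G$ be a non-abelian CSA--group with faithful
maximal abelian subgroups, and let one of the modules $M_i^A$ contain an
involution. Then $G^{(2)}$ has no embedding in an $A$--group which preserves
powers. In particular, the chain of extensions of centralizers does not yield
$G^A$.
\end{theorem}

$\Box$ Lemma \ref{white} and the definition of powers in $G^{(1)}=G^\ast$ did
not depend on the absence of involutions. The centralizer of a nontrivial
elliptic element fixes its white vertex, so it is a conjugate of some $B_j$.
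The centralizer of a non-elliptic element acts faithfully on its line. It acts
by translations, because no reflection commutes with a nontrivial translation.
So it is an ordinary infinite cyclic group. Hence $G^{(2)}$ can still be formed,
by amalgamating one centralizer from each conjugacy class with its completion.

Let $t\in B_i=M_i^A$ be an involution. By proposition \ref{noinv} we have
$B_i\neq M_i$, so $A\neq\Z$. Choose $h\in G\setminus M_i$ and put $s=hth^{-1}$.
The white vertices $B_i$ of $t$ and $hB_i$ of $s$ are distinct, since they are
the ends of distinct edges at $G$. Hence $c=ts\neq1$. Both $t$ and $s$ invert
$c$. If $c$ were elliptic, they would both fix its white vertex, which is
impossible. So $c$ translates a line, and $t$ reflects that line. The
centralizer of $c$ is then an infinite cyclic group $\langle z\rangle$ with
$tzt=z^{-1}$.

After conjugating $t$ and $z$, we may assume that $\langle z\rangle$ is one of
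the centralizers chosen for extension. By (T1), $G^{(2)}$ contains
$G^{(1)}\ast_{\langle z\rangle}\langle z\rangle^A$. For
$\alpha\in A\setminus\Z$ the word $tz^\alpha tz^\alpha$ is reduced in this
amalgam, so it is nontrivial. But in any $A$--group, $t^2=1$ and $tzt=z^{-1}$
imply $tz^\alpha t=z^{-\alpha}$, by 2) and 3). \hfill $\Box$

\begin{example}
{\rm Let $A=\Z[x]$ and $A_0=\Z[2x]$. Let $G$ be a non-abelian free group. It is
a CSA--group, by proposition \ref{criterion}(2) applied to the lines of its
Cayley tree. Make $G$ an $A_0$--group by the rule $g^p=g^{p(0)}$, $p\in A_0$.
A maximal abelian subgroup $M$ is infinite cyclic, and $M^A\simeq A/2xA$. Thus
$M$ is faithful, and all hypotheses printed in \cite[Theorem 8]{mr} hold. But
the class of $x$ is an involution in $M^A$. This contradicts
\cite[Proposition 13(2)]{mr}, and by theorem \ref{necessary} the conclusion of
\cite[Theorem 8]{mr} fails for $G$.}
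\end{example}

Faithfulness, however, holds in all cases, even if $A^+$ has involutions.

\begin{theorem}
Let the partial $A$--group $G$ be a non-abelian CSA--group with faithful
maximal abelian subgroups. Then $G$ is faithful.
\end{theorem}

$\Box$ For an abelian partial $A$--group $M$, let $\overline M$ be the quotient
of $M^A$ by the submodule of elements whose order is a power of 2. Then
$\overline M$ has no involutions. If $M$ is faithful and has no involutions,
then $M$ embeds in $\overline M$.

By proposition \ref{noinv}, we can therefore form $G^\ast$ with
$B_i=\overline{M_i}$ and define powers as in section 4. The proof of lemma
\ref{powers} shows that $G^\ast$ is a partial $A$--group whose powers extend
those of $G$ and include all powers of elements of $G$. By theorem \ref{step}
it is a CSA--group without involutions. Its maximal abelian subgroups are
modules or ordinary infinite cyclic groups, so they are faithful. Hence the
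step can be repeated, and the union of the resulting chain is an $A$--group
containing $G$. This inclusion factors through $\lambda:G\to G^A$, so $\lambda$
is injective. \hfill $\Box$

\section{An open problem}

The obstruction in theorem \ref{necessary} is the infinite dihedral group
$\langle z,t\rangle$, in which only the cyclic subgroup $\langle z\rangle$ gets
extended.

\begin{question}
Let $G$ be as in theorem \ref{necessary}, and let $A^+$ have no involutions.
Does the construction yield $G^A$ if such subgroups $\langle z,t\rangle$ are
extended as a whole, to $\langle z\rangle^A\rtimes\langle t\rangle$?
\end{question}

\end{document}
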